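\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sharp integrability for visibility]{Sharp integrability exponents in the visibility problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be an $s$-Frostman measure on $\R^n$, $n-1<s<n$. By a theorem of Orponen, the radial projections of $\spt\mu$ have positive measure for all base points outside a set of dimension at most $2(n-1)-s$. For $s\ge n-\frac12$, I show that, with the same bound on the exceptional set, the radial projections of $\mu$ lie in $L^p$ for every $p<s-n+2$. This threshold is sharp in every dimension. For the same $s$, I find the sharp exceptional set estimate for every $1<p<1/(n-s)$. For $s<n-\frac12$, the threshold obtained for $p-1$ is at least $8/9$ of the optimal one.
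\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, and write $\pi_x(y):=(y-x)/|y-x|$ for the radial projection from $x\in\R^n$. Orponen \cite{O1} proved that a Borel set $B\subset\R^n$ with $\dim B>n-1$ satisfies $\calH^{n-1}(\pi_x(B))>0$ for all $x$ outside a set of dimension at most $2(n-1)-\dim B$. He also showed that this number cannot be lowered. The purpose of this paper is to strengthen the conclusion while keeping the bound.

A compactly supported measure $\mu$ is \emph{$s$-Frostman} if $\mu(B(y,r))\le Cr^s$ for all balls. Throughout,
\[ s=n-1+\sigma,\quad 0<\sigma<1,\qquad E_p(\mu):=\{x\in\R^n:\pi_{x\sharp}\mu\notin L^p(S^{n-1})\}. \]
Here is the main result.

\begin{thm}\label{main}
Let
\[ p_\sigma:=\begin{cases}1+\sigma,&\frac12\le\sigma<1,\\[2pt] 1+\dfrac{\sigma}{(1-\sigma)(1+2\sigma)},&0<\sigma<\frac12.\end{cases} \]
For every $s$-Frostman measure $\mu$ on $\R^n$ there is a set $E$ with $\dim E\le2(n-1)-s$ such that
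\[ \pi_{x\sharp}\mu\in L^p(S^{n-1}),\qquad x\in\R^n\setminus E,\quad 1\le p<p_\sigma. \]
Conversely, for all $n\ge2$, $0<\sigma<1$ and $p>1+\sigma$, some $s$-Frostman measure has $\dim E_p(\mu)>2(n-1)-s$.
\end{thm}

For $x\notin E$ and $1<p<p_\sigma$, H\"older's inequality gives
\[ \calH^{n-1}(\pi_x(B'))\ge c(x,p)\,\mu(B')^{p/(p-1)}\quad\text{for all Borel sets }B', \]
with $c(x,p)>0$. Taking $\mu$ on $B$ and letting $s\nearrow\dim B$ recovers the bound of \cite{O1}. Beyond $p=1+\sigma$ the exceptional set grows, and for $\sigma\ge\frac12$ the growth can be computed exactly.

\begin{thm}\label{full}
Let $\frac12\le\sigma<1$ and $1<p<1/(n-s)$, and put $q:=(p-1)(1-\sigma)$. Then
\[ \sup_\mu\,\dim E_p(\mu)=n-2+\max\Big\{1-\sigma,\ \min\Big\{\frac{\sigma q}{\sigma-q},\ \frac{(1+\sigma)q}{\sigma}\Big\}\Big\}, \]
where the supremum is over $s$-Frostman measures on $\R^n$.
\end{thm}

Both upper bounds come from one integral estimate. Write
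\[ t=n-2+\tau,\qquad \lambda:=\frac{\sigma\tau}{\sigma+\min\{\tau,1\}},\qquad \lambda':=\frac{\sigma(\sigma+\tau)}{3\sigma+\tau}. \]
The condition $t>2(n-1)-s$ then reads $\tau>1-\sigma$.

\begin{thm}\label{int}
Let $\mu$ be $s$-Frostman and $\nu$ be $t$-Frostman on $\R^n$, and let $p>1$. Then $\int\|\pi_{x\sharp}\mu\|_{L^p}^p\,d\nu x<\infty$ in each of the following cases:
\begin{itemize}
\item[(i)] $\sigma\ge\frac12$, $\ 1-\sigma<\tau\le1+\sigma$, and $p<1+\lambda/(1-\sigma)$;
\item[(ii)] $\sigma<\frac12$, $\ 1-\sigma<\tau\le1$, and $p<1+\lambda'/(1-\sigma)$.
\end{itemize}
\end{thm}

The first $L^p$ version of \cite{O1} is due to Orponen \cite{O2}. There the bound for $\dim E_p(\mu)$ approaches $2(n-1)-s$ only as $p\to1$. The best earlier result that I know is Liu's \cite[Corollaries 1.3 and 1.4]{Liu}. For $2(n-1)-s<t<n-1$, it gives the conclusion of Theorem \ref{int} when
\begin{equation}\label{liu} p<\frac{2(n-1)}{n-1+t}\Big(1+\frac{s+t-2(n-1)}{2(n-s)}\Big). \end{equation}
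Liu observed that the admissible range of $p$ therefore jumps at the line $s+t=2(n-1)$, and left open whether his exponents are sharp.

The right side of \eqref{liu} is at most $1+\sigma\tau/[(1-\sigma)(1+\tau)]$, so Theorem \ref{int} strictly improves \eqref{liu} for all $n,s,t$ in its range. In the setting of Theorem \ref{main}, Liu's exponent is $2(n-1)/(2(n-1)-\sigma)$. This tends to $1$ as $n\to\infty$, whereas $p_\sigma$ does not depend on $n$. For $\sigma=\frac12$, his exponent is $4/3$ in the plane and $8/7$ in $\R^3$; the true value is $3/2$.

For $p=2$ and $n=2$, the theory of Peres and Schlag \cite{PS} gives exceptional dimension at most $3-s$. For $s>\frac32$, Theorem \ref{full} replaces this with the sharp value
\[ \min\Big\{\frac{(s-1)(2-s)}{2s-3},\ \frac{s(2-s)}{s-1}\Big\}. \]
For separated supports, the extreme case $t=s$ of Theorem \ref{int} also follows from the estimate for orthogonal projections in \cite{DOV} and H\"older's inequality. Other work following \cite{O1} concerns the dimension of $\pi_x(B)$ \cite{BG,CS,OSW} or of radial slices \cite{O3}. Sharp mixed-norm ranges for orthogonal projections to lines appear in \cite{Yi}.

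\begin{rem}
For $\sigma<\frac12$, I do not know the optimal exponent in Theorem \ref{main}. The gap is small: $(p_\sigma-1)/\sigma$ is at least $8/9$, and tends to $1$ as $\sigma\to0$ and as $\sigma\to\frac12$. I make no claim about the endpoint $p=p_\sigma$, or about sharp bounds for $p\ge1/(n-s)$.
\end{rem}

\begin{notation}
We write $\dim$ for Hausdorff dimension, and $|\cdot|$ for Lebesgue measure or cardinality. Constants in $\lesssim$ and $O(\cdot)$ may depend on $n,\sigma,\tau,p$ and on a small parameter $\epsilon>0$. Given a small dyadic scale $\delta$, we write $a\la b$ if $a\lesssim\delta^{-C\epsilon}b$ with $C$ independent of $\epsilon$ and $\delta$. The distance between hyperplanes $\{\nn\cdot z=c\}$ and $\{\nn'\cdot z=c'\}$ with unit normals is $\min_\pm(|\nn\pm\nn'|+|c\pm c'|)$.
\end{notation}

\section{Acknowledgements}

The exponent $\lambda$ comes from the incidence theorem of Fu and Ren \cite{FR}. Parts (a) and (c) of Proposition \ref{inc} are weighted variants of their combinatorial bounds, and the example in Section \ref{sharp} is built from their Construction 1. Parts (b) and (d) rest on the two-ends Furstenberg inequality of Wang and Wu \cite{WW}, which builds on \cite{RW}; compare \cite{DO} for other incidence bounds of a similar kind. Passing between projections and incidences with $L^2$ methods is familiar from \cite{DOV,FR,O3}.

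\section{Proof of the main theorems}

We first state a weighted incidence estimate and derive the upper bounds from it. We then prove the estimate, first in the plane and then in $\R^n$. The examples come last.

\subsection{A weighted incidence estimate}

Fix $A\ge1$, and put
\[ K:=\delta^{\sigma-1}/A,\qquad \beta(\rho):=\min\{\rho^\sigma,K\rho\}. \]
A \emph{system} in $\R^k$ consists of a finite family $X$ of points in a fixed ball, a finite family $\calF$ of hyperplanes meeting a fixed ball, and non-negative weights $w_x$, $a_H$, $b_{x,H}$ for $x\in X$, $H\in\calF$. Repetitions in $X$ and $\calF$ are allowed. We view $w$ as a measure on $X$, and $a$ and $b_x$ as measures on $\calF$. For all $\rho\in[\delta,1]$ and all balls $B_\rho$ of radius $\rho$ (of points or of hyperplanes), we require:
\begin{itemize}
\item[(S1)] $w(B_\rho)\la\rho^{k-2+\tau}$;
\item[(S2)] $a(B_\rho)\la\rho^\sigma$;
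\item[(S3)] $b_x(B_\rho)\la\beta(\rho)$ for every $x\in X$;
\item[(S4)] $b_{x,H}\le Aa_H$, and $b_{x,H}=0$ unless $\dist(x,H)\lesssim\delta$.
\end{itemize}
The \emph{mass} of the system is $m:=\sum_{x,H}w_xb_{x,H}$. Note that $m\la1$.

\begin{prop}\label{inc}
Let $\tau>0$. Every system in $\R^n$ satisfies $m\la\delta^{\Lambda}A^{\alpha}$ in each of the following cases:
\begin{itemize}
\item[(a)] $\tau\le\sigma$, $\ \Lambda=\lambda$, $\ \alpha=\sigma/(\sigma+\tau)$;
\item[(b)] $\sigma\le\tau\le1$, $\ \Lambda=\lambda$, $\ \alpha=1/2$;
\item[(c)] $1\le\tau\le1+\sigma$, $\ \Lambda=\lambda$, $\ \alpha=2\sigma/(1+\sigma)$;
\item[(d)] $\sigma\le\tau\le1$, $\ \Lambda=\lambda'$, $\ \alpha=\sigma(2-\sigma-\tau)/[(1-\sigma)(3\sigma+\tau)]$.
\end{itemize}
\end{prop}

\subsection{Proof of the upper bounds}

The norm $\|\pi_{x\sharp}\mu\|_p$ is the supremum of $\int g\circ\pi_x\,d\mu$ over continuous $g$ with $\|g\|_{p'}\le1$. It is therefore lower semicontinuous in $x$, and $E_p(\mu)$ is Borel. By Frostman's lemma, $\dim E_p(\mu)\le t$ whenever Theorem \ref{int} applies.

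Both $\lambda$ and $\lambda'$ increase with $\tau$. At $\tau=1-\sigma$ they equal $\sigma(1-\sigma)$ and $\sigma/(1+2\sigma)$, respectively. Letting $\tau\searrow1-\sigma$ proves the first part of Theorem \ref{main}, with $E=\bigcup_jE_{p_j}(\mu)$ for a sequence $p_j\nearrow p_\sigma$. The upper bound in Theorem \ref{full} follows in the same way, because the minimum in its statement is the solution $\tau\in(0,1+\sigma)$ of $\lambda=q$. So it remains to prove Theorem \ref{int}.

In case (i), choose $(\Lambda,\alpha)$ from (a), (b) or (c), according as $\tau\le\sigma$, $\sigma<\tau\le1$ or $\tau>1$. In case (ii), use (d). We always have
\begin{equation}\label{room} (1-\sigma)\max\{\alpha,p-1\}<\Lambda<1. \end{equation}
Indeed, in (a) and (d) the inequality $(1-\sigma)\alpha<\Lambda$ is equivalent to $\tau>1-\sigma$. In (b) it follows from $\lambda>\sigma/2\ge(1-\sigma)/2$. In (c) it follows from $\tau>1\ge2(1-\sigma)$.

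\subsubsection*{Separating the supports}
Put $d:=n-1$, and write $y=(y_0,y')\in\R\times\R^d$. It suffices to prove a uniform bound for measures with Frostman constants at most $1$ and
\[ \spt\nu\subset B(0,\tfrac12),\qquad \spt\mu\subset B((2,0),\tfrac12). \]
To see this, take a Whitney decomposition of $\{(x,y):x\ne y\}$ into products $Q\times Q'$ of cubes. Here $Q,Q'$ have a common dyadic side $R$, their distance is comparable to a large fixed multiple of $R$, and each $Q$ has $O(1)$ partners. Rescaling the uniform bound gives
\[ \int_Q\|\pi_{x\sharp}(\mu|_{Q'})\|_p^p\,d\nu x\lesssim R^{sp+t}. \]
Only scales $R\lesssim1$ matter, with $O(R^{-n})$ pairs for each. Since $sp+t>2(n-1)\ge n$, Minkowski's inequality sums the scales.

In the separated case we may replace $\pi_x$ by
\[ P_x(y):=(y'-x')/h\in B(0,1)\subset\R^d,\qquad h:=y_0-x_0\in[1,3]. \]

\subsubsection*{Frequency pieces and their level sets}
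Let $\varphi$ be a real radial Schwartz function on $\R^d$ with $\hat\varphi=1$ on $B(0,1)$ and $\spt\hat\varphi\subset B(0,2)$. Define $\psi$ by $\hat\psi(\xi)=\hat\varphi(\xi)-\hat\varphi(2\xi)$, and write $\psi_r=r^{-d}\psi(\cdot/r)$. Set
\[ f_{x,\delta}(v):=\int\psi_{\delta/h}(v-P_xy)\,d\mu y. \]
Then $P_{x\sharp}\mu$ is the weak sum of a uniformly bounded function and the functions $f_{x,\delta}$, $\delta=2^{-1},2^{-2},\dots$ It is thus enough to find $\eta>0$ such that
\begin{equation}\label{goal} \int\|f_{x,\delta}\|_{L^p(\Omega)}^p\,d\nu x\lesssim\delta^\eta,\qquad\Omega:=B(0,2)\subset\R^d, \end{equation}
for all small $\delta$. Fix $\delta$ and write $f_x=f_{x,\delta}$. Its Fourier transform is supported in $\{1/2\le\delta|\xi|\le6\}$.

The $P_x$-preimage of a $\rho$-ball has $\mu$ measure $\lesssim\rho^{s-1}$, and that of a slab of width $\rho$ has $\mu$ measure $\lesssim\rho^\sigma$. Hence, after multiplying $\mu$ by a small constant,
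\[ \|f_x\|_\infty\le\delta^{\sigma-1},\qquad\int_S|f_x|\lesssim\rho^\sigma\quad\text{for every slab $S$ of width }\rho\ge\delta. \]
For $K\le\delta^{\sigma-1}$, let $A:=\delta^{\sigma-1}/K$ and $\Theta_x:=\{v\in\Omega:K\le|f_x(v)|<2K\}$. Then
\begin{equation}\label{slab} K|\Theta_x\cap S|\lesssim\beta(\rho)\quad\text{for every slab $S$ of width }\rho\ge\delta. \end{equation}

\begin{lemma}\label{fourier}
There are a finite family $\calF$ of hyperplanes, weights $a_H$, and weights $b_{x,H}$ for every $x\in\spt\nu$, such that \textup{(S2)--(S4)} hold and
\[ K|\Theta_x|\la b_x(\calF)+\delta^{10},\qquad x\in\spt\nu. \]
\end{lemma}

Assume the lemma for a moment. In each dyadic $\delta$-cube meeting $\spt\nu$, choose $x\in\spt\nu$ for which $|\Theta_x|$ is at least half of its supremum over such points. Let $w_x$ be the $\nu$ measure of the cube. This produces a system, and Proposition \ref{inc} yields
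\[ \int K^p|\Theta_x|\,d\nu x\la K^{p-1}\delta^\Lambda A^\alpha. \]
For $K\ge1$ we have $K^{p-1}A^\alpha\le\delta^{-(1-\sigma)\max\{\alpha,p-1\}}$. For $\delta^{\eta_0}\le K\le1$ we have $K^{p-1}A^\alpha\le\delta^{-(1-\sigma+\eta_0)\alpha}$. The region $|f_x|\lesssim\delta^{\eta_0}$ contributes $O(\delta^{\eta_0p})$ to \eqref{goal}. By \eqref{room}, we may choose $\eta_0$ and then $\epsilon$ so small that summing over dyadic $K$ gives \eqref{goal}.

\begin{proof}[Proof of Lemma \ref{fourier}]
\emph{The weights $a_H$.} For $\omega\in S^{d-1}$ and $\theta,c\in\R$, let
\[ H(\omega,\theta,c):=\{y:\omega\cdot y'=\theta y_0+c\}. \]
When $d=1$, the sphere $S^0$ carries counting measure. Let $\Psi$ be the one-dimensional marginal of $\psi$, let $\Psi_\delta=\delta^{-1}\Psi(\cdot/\delta)$, and define
\[ F_j(\omega,\theta,c):=\int\Psi_\delta(\theta y_0+c-\omega\cdot y')\,y_0^j\,d\mu y,\qquad j=0,1. \]
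Write $\mathcal Rf(\omega,\theta)$ for the integral of $f$ over $\{v:\omega\cdot v=\theta\}$. Since $\Psi_{\delta/h}(u)=h\Psi_\delta(hu)$,
\begin{equation}\label{radon} \mathcal Rf_x(\omega,\theta)=(F_1-x_0F_0)(\omega,\theta,c_x(\omega,\theta)),\qquad c_x(\omega,\theta):=\omega\cdot x'-\theta x_0. \end{equation}

Partition $S^{d-1}\times[-3,3]$ into $O(\delta^{-d})$ cells $Q$ of diameter at most $\delta$, with marked points $(\omega_Q,\theta_Q)$. Partition $[-3,3]$ into intervals $I$ of length $\delta$, with centres $c_I$. The family $\calF$ is indexed by the pairs $(Q,I)$, and consists of the hyperplanes $H=H(\omega_Q,\theta_Q,c_I)$. Put
\[ a_H:=\delta^{2-d-\sigma}\int_Q\sup_{c\in3I}(F_0^2+F_1^2)\,d\omega\,d\theta. \]
Write $x\sim H$ if $c_x(\omega_Q,\theta_Q)\in I$. For given $x$ and $Q$ this holds for exactly one $I$. In that case $\dist(x,H)\le\delta$, and \eqref{radon} gives
\begin{equation}\label{cell} \int_Q|\mathcal Rf_x|^2\lesssim\delta^{d+\sigma-2}a_H. \end{equation}

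To verify (S2), consider the hyperplanes within distance $\rho$ of $H_0$. Let $\mu'$ be the restriction of $\mu$ to the $\delta^{-\epsilon}\rho$-neighbourhood of $H_0$, so that $\mu'(\R^n)\la\rho^\sigma$. On the relevant cells, replacing $\mu$ by $\mu'$ changes $F_j$ by $O(\delta^{100n})$. Next,
\[ \sup_{3I}F_j^2\lesssim\delta^{-1}\int_{3I}\big(F_j^2+(\delta\partial_cF_j)^2\big)\,dc, \]
and $\delta\partial_cF_j$ has the same form as $F_j$, with $\Psi'$ in place of $\Psi$. Let $F$ be any of these four functions, formed with $\mu'$. Apply Plancherel in $c$, with dual variable $|\kappa|\sim\delta^{-1}$, and substitute $\xi=(-\kappa\theta,\kappa\omega)$, whose Jacobian is $|\kappa|^d$. This gives
\[ \iiint_{|\theta|\le3}F^2\lesssim\delta^d\int_{|\xi|\lesssim1/\delta}|\widehat{y_0^j\mu'}(\xi)|^2\,d\xi\lesssim\delta^{d+s-n}\mu'(\R^n). \]
The last step is the usual consequence of the Frostman condition. As $s-n=\sigma-1$, we obtain $a(B(H_0,\rho))\la\rho^\sigma$.

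\emph{The weights $b_{x,H}$.} For each dyadic $\rho\in[\delta,1]$, fix a boundedly overlapping cover of $\calF$ by balls $B$ of radius $\rho_B=\rho$. Given $x$, choose $b_x$ of maximal total mass subject to
\[ 0\le b_{x,H}\le Aa_H\mathbf 1_{x\sim H},\qquad b_x(B)\le\beta(\rho_B)\ \text{ for all these balls}. \]
Then (S3) and (S4) hold. Call $B$ \emph{saturated} if $b_x(B)=\beta(\rho_B)$. By bounded overlap,
\begin{equation}\label{sat} \sum_{B\text{ saturated}}\beta(\rho_B)\lesssim\log(1/\delta)\,b_x(\calF). \end{equation}
By maximality, $b_{x,H}=Aa_H$ whenever $x\sim H$ and $H$ lies in no saturated ball.

For each saturated $B$, pick $H(\omega_B,\theta_B,c_B)\in B\cap\calF$ and let
\[ S_B:=\{v:|\omega_B\cdot v-\theta_B|\le\delta^{-2\epsilon}\rho_B\},\qquad\Theta':=\Theta_x\setminus\bigcup_BS_B. \]
By \eqref{slab} and \eqref{sat}, $K|\Theta_x\setminus\Theta'|\la b_x(\calF)$. It remains to estimate $K|\Theta'|$.

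Let $g:=\operatorname{sgn}(f_x)\mathbf 1_{\Theta'}$. Fix an even $\chi\in C_c^\infty(\R\setminus\{0\})$ which equals $1$ on $[\frac12,6]$. Define $G(\omega,\cdot):=k*\mathcal Rg(\omega,\cdot)$, where $\hat k(\kappa)=\frac12|\kappa|^{d-1}\chi(\delta\kappa)$. Plancherel and polar coordinates give
\[ \int f_xg=\iint\mathcal Rf_x\cdot G\,d\theta\,d\omega,\qquad\|G\|_2^2\lesssim\delta^{1-d}|\Theta'|. \]
The kernel $k$ decays rapidly at scale $\delta$. Thus $|G(\omega,\theta)|\lesssim\delta^{100n}(1+|\theta|)^{-2}$ whenever $g$ vanishes on $\{v:|\omega\cdot v-\theta|\le\delta^{1-\epsilon}\}$. This is the case if $|\theta|>3$. By the definition of $S_B$, it is also the case on every cell $Q$ whose hyperplane $H\sim x$ lies in a saturated ball.

On the remaining cells, use \eqref{cell}, $a_H=b_{x,H}/A$ and Cauchy--Schwarz:
\begin{align*}
K|\Theta'|\le\int f_xg&\lesssim\big(\delta^{d+\sigma-2}b_x(\calF)/A\big)^{1/2}\big(\delta^{1-d}|\Theta'|\big)^{1/2}+\delta^{10}\\
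&=\big(b_x(\calF)\,K|\Theta'|\big)^{1/2}+\delta^{10}.
\end{align*}
Hence $K|\Theta'|\lesssim b_x(\calF)+\delta^{10}$.
\end{proof}

\subsection{The incidence estimate in the plane}

Let $n=2$, and denote the family of lines by $\calL$. After splitting $\calL$ in two and interchanging the coordinates for one half, we may assume that all slopes lie in $[-1,1]$. We identify a line with its (slope, intercept) pair. Setting some of the $b_{x,\ell}$ to zero preserves (S1)--(S4).

Let $\zeta$ be a finite measure on a metric space, and let $r>0$. Averaging $\zeta(B(z,r)^c)$ with respect to $d\zeta z$ shows that some closed ball $D$ of radius $r$ satisfies
\begin{equation}\label{ball} \zeta(D^c)^2\le(\zeta\times\zeta)\{(z,z'):\dist(z,z')>r\}. \end{equation}

For $\ell\in\calL$, let $m_\ell$ be the measure on $X$ with weights $w_xb_{x,\ell}$. Given $r\in[\delta,1]$, let $D_\ell$ be the disc obtained from \eqref{ball} for $m_\ell$. Suppose that the measures $m_\ell$, $\ell\in\calL'\subset\calL$, are supported on $X'\subset X$. Then
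\begin{equation}\label{broad}
\sum_{\ell\in\calL'}m_\ell(D_\ell^c)\la\big(Aa(\calL')\big)^{1/2}\Big(\sum_{\substack{x,x'\in X'\\|x-x'|>r}}w_xw_{x'}\Big(\frac{\delta}{|x-x'|}\Big)^\sigma\Big)^{1/2}.
\end{equation}
Indeed, in \eqref{ball} bound $b_{x',\ell}$ by $Aa_\ell$, keeping the condition $\dist(x',\ell)\lesssim\delta$, and apply Cauchy--Schwarz in $\ell$. The lines passing within $O(\delta)$ of both $x$ and $x'$ lie in a ball of radius $O(\delta/|x-x'|)$, so (S3) gives \eqref{broad}.

\subsubsection*{Proof of (a)}
We have $\sum_\ell m_\ell(D_\ell)\le A\sum_\ell a_\ell\,w(D_\ell)\la Ar^\tau$. Since $\tau\le\sigma$, \eqref{broad} and (S1) now give
\[ m\la Ar^\tau+(A\delta^\sigma r^{\tau-\sigma})^{1/2}. \]
For $r=(\delta^\sigma/A)^{1/(\sigma+\tau)}$ both terms equal $\delta^\lambda A^{\sigma/(\sigma+\tau)}$. If this $r$ is less than $\delta$, then $A>\delta^{-\tau}$, and the claim follows from $m\la1$.

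\subsubsection*{Proof of (c)}
Let $\rho:=(A^2\delta^\tau)^{1/(1+\sigma)}\ge\delta$. The claim is $m\la\rho^\sigma$, so we may assume $\rho\le1$. Apply \eqref{ball} to each $b_x$ to get balls $D_x$ of radius $\rho$. By (S3), $b_x(D_x)\la\rho^\sigma$.

If $\dist(\ell,\ell')\sim\phi\ge\delta$, the points of $X$ within $O(\delta)$ of both lines are covered by $O(1/\phi)$ discs of radius $\delta$. They have weight $\la\delta^\tau/\phi$. By (S4) and (S2), summing over dyadic $\phi$,
\[ \sum_xw_x\,b_x(D_x^c)^2\la A^2\sum_{\phi\gtrsim\rho}\phi^\sigma\,\frac{\delta^\tau}{\phi}\lesssim A^2\delta^\tau\rho^{\sigma-1}=\rho^{2\sigma}. \]
Cauchy--Schwarz completes the proof.

\subsubsection*{Proof of (b) and (d)}
We use \cite[Theorem 1.5]{WW} in the following form, obtained by point-line duality. The family $\calT(z)$ is the shading of the line dual to $z$, and the density parameter of \cite{WW} is $N\Delta$. A \emph{cell} is a dyadic $\Delta$-square in a fixed bounded part of the (slope, intercept) plane.

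\begin{thm}[Wang--Wu]\label{ww}
Let $0<\tau\le1$ and $0<\epsilon_2<\epsilon_1<1$. Let $P\subset[0,1]^2$ be $\Delta$-separated, with $|P\cap B_R|\lesssim(R/\Delta)^\tau$ for all discs of radius $R\in[\Delta,1]$. For $z\in P$, let $\calT(z)$ be a family of at least $N$ cells, each containing a line which passes within $O(\Delta)$ of $z$. Assume that
\begin{itemize}
\item every disc of radius $R\in[\Delta,1]$ meets at most $\gamma(R/\Delta)^\tau$ cells of $\calT(z)$;
\item every disc of radius $\Delta^{\epsilon_1}$ meets $\lesssim\Delta^{\epsilon_2}|\calT(z)|$ cells of $\calT(z)$.
\end{itemize}
Then, with a constant depending on $\epsilon_1$ and $\epsilon_2$,
\[ \Big|\bigcup_{z\in P}\calT(z)\Big|\gtrsim\Delta^{\epsilon_1}\,(N\Delta^\tau/\gamma)^{1/2}\,N|P|. \]
\end{thm}

\emph{Step 1: a two-ends reduction.} We may assume $m\ge\delta^2$. For each $x$, choose a dyadic square $U_x$ of lines, with side in $[\delta,1]$, which maximises $b_x(U)/\mathrm{side}(U)^\epsilon$. Set $b_x$ to zero outside $U_x$. This retains a fraction $\gtrsim\delta^\epsilon$ of the mass. Discard the points with $b_x(\calL)\le\delta^3$. After pigeonholing, we may assume that all the $U_x$ have the same side $\rho_1$, and that $b_x(\calL)\sim M\ge\delta^3$ for all $x\in X$. It suffices to bound the new mass, still denoted by $m$. We have
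\begin{equation}\label{twoends}
\begin{gathered}
m\sim Mw(X),\qquad m\la M\la\rho_1^\sigma,\\
b_x(B_\phi)\lesssim(\phi/\rho_1)^\epsilon M\quad\text{for }\phi\ge\delta.
\end{gathered}
\end{equation}
Write $X_U:=\{x:U_x=U\}$.

\emph{Step 2: a dichotomy.} Fix a dyadic $\rho\in[\delta,\rho_1]$, and put
\[ r:=\delta/\rho,\qquad\Delta:=\rho/\rho_1,\qquad\beta^*:=\sup_{\rho\le\phi\le1}\phi^{-\tau}\beta(\phi). \]
We claim that at least one of the following holds:
\begin{align}
&\rho>\delta\quad\text{and}\quad m\la A^{1/2}(\rho\rho_1)^{\sigma/2},\label{alt1}\\
&m^3\la A^2\delta^{2\tau}\rho_1^{-\tau}\beta^*.\label{alt2}
\end{align}
If $\rho>\delta$, choose the discs $D_\ell$ of radius $r$ as above. If $\rho=\delta$, let every $D_\ell$ be a fixed disc containing $X$.

By \eqref{broad} and (S2), for each dyadic $\rho_1$-square $U$,
\[ \sum_{\ell\in U}m_\ell(D_\ell^c)\la(A\rho_1^\sigma\rho^\sigma)^{1/2}\,w(X_U). \]
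Summing over $U$ gives \eqref{alt1} if $\sum_\ell m_\ell(D_\ell^c)\ge m/2$. Otherwise, set $b_{x,\ell}=0$ whenever $x\notin D_\ell$. At least half of the mass remains, and we prove \eqref{alt2}.

For each $U$, fix the slope of one line in $U$. Tile the plane by parallelograms $Z$ of horizontal width $r$, with two sides of that slope and two vertical sides of length $r\rho_1$. Tiles belonging to different $U$ are regarded as distinct. Let $X_Z:=X_U\cap Z$, and let $\calL_Z$ consist of the lines with $b_{x,\ell}>0$ for some $x\in X_Z$. Each line lies in one $U$. Since $\delta\le r\rho_1$, its $O(\delta)$-neighbourhood meets only $O(1)$ tiles of $U$ inside $D_\ell$. Hence
\begin{equation}\label{disj} \sum_Za(\calL_Z)\la1. \end{equation}

Map each $Z$ affinely onto $[0,1]^2$, preserving the vertical direction. The lines of $\calL_Z$ get bounded slopes, and incidences at scale $\delta$ become incidences at scale $\delta/(r\rho_1)=\Delta$. Group these lines into cells in the new coordinates.

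For fixed $x$, only $O(1/\delta)$ cells $T$ have $b_x(T)>0$, so the cells with $b_x(T)\le\delta^5$ are negligible. Put $L:=\log(1/\delta)$. By pigeonholing, there is $b>0$, common to all tiles, such that the pairs $(x,T)$ with $b\le b_x(T)<2b$ carry mass $\gtrsim m/L$. Let $\calT(x)$ be the family of these cells for given $x$. Put $N:=cM/(bL)$ with $c>0$ small, and $X':=\{x:|\calT(x)|\ge N\}$. The points outside $X'$ carry mass $\lesssim cMw(X)/L$ on these pairs. Therefore
\begin{equation}\label{kept} Mw(X')\gtrsim m/L. \end{equation}

We check the hypotheses of Theorem \ref{ww}. Let $R\in[\Delta,1]$. The lines incident to $x$ whose new parameters lie in an $R$-disc have old parameters in an $O(R\rho_1)$-disc. By (S3), the number of cells of $\calT(x)$ meeting an $R$-disc is thus
\[ \la\beta(R\rho_1)/b\le(R/\Delta)^\tau\rho^\tau\beta^*/b. \]
So we may take $\gamma\la\rho^\tau\beta^*/b$, and then
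\begin{equation}\label{gain} N\Delta^\tau/\gamma\gtrapprox M/(\rho_1^\tau\beta^*). \end{equation}
By \eqref{twoends}, the same number of cells is $\lesssim R^\epsilon M/b\lesssim R^\epsilon L\,|\calT(x)|$ for $x\in X'$. If $\Delta\le\delta^\epsilon$, this gives the last hypothesis with $\epsilon_1=\epsilon$ and $\epsilon_2=\epsilon^2/2$.

Choose a maximal subfamily $P_Z$ of the rescaled points $X'\cap X_Z$ with at most $(R/\Delta)^\tau$ points in every dyadic square of side $R\in[\Delta,1]$. By maximality, the rescaled points are covered by disjoint dyadic squares, each containing at least $\frac12(R/\Delta)^\tau$ points of $P_Z$, where $R$ is its side. Such a square comes from a set of diameter $O(rR)$. By (S1), its weight is $\la(rR)^\tau=(\delta/\rho_1)^\tau(R/\Delta)^\tau$. Consequently,
\begin{equation}\label{KT} |P_Z|\gtrapprox(\rho_1/\delta)^\tau\,w(X'\cap X_Z). \end{equation}
At the cost of a constant, we may take $P_Z$ to be $\Delta$-separated.

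Theorem \ref{ww} now gives
\[ \Big|\bigcup_{x\in P_Z}\calT(x)\Big|\gtrapprox(N\Delta^\tau/\gamma)^{1/2}N|P_Z| \]
when $\Delta\le\delta^\epsilon$. When $\Delta>\delta^\epsilon$ this is trivial, because $|P_Z|\la1$ and $N\Delta^\tau\lesssim\gamma$. By (S4), the lines of $\calL_Z$ in any one of these cells have $a$-weight at least $b/A$. With \eqref{gain} and \eqref{KT}, we get
\[ A\,a(\calL_Z)\gtrapprox\Big(\frac{M}{\rho_1^\tau\beta^*}\Big)^{1/2}\Big(\frac{\rho_1}{\delta}\Big)^\tau M\,w(X'\cap X_Z). \]
Sum over $Z$, and use \eqref{disj}, \eqref{kept} and $M\gtrapprox m$. The result is $A\gtrapprox m^{3/2}\rho_1^{\tau/2}\delta^{-\tau}(\beta^*)^{-1/2}$, which is \eqref{alt2}.

\emph{Step 3: the choice of $\rho$.} For (b), let $\Pi:=\delta^{2\tau/(\sigma+\tau)}$, so that $\Pi^{\sigma/2}=\delta^\lambda$. If $\rho_1^2\le\Pi$, then $m\la\rho_1^\sigma\le\delta^\lambda$. Otherwise, take for $\rho$ the largest dyadic number not exceeding $\max\{\delta,\Pi/\rho_1\}$.

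If \eqref{alt1} holds, then $\rho\rho_1\le\Pi$, and (b) follows. If \eqref{alt2} holds, multiply it by $m\la\rho_1^\sigma$ and use $\beta^*\le\rho^{\sigma-\tau}$. Since $\rho\rho_1\gtrsim\Pi$ and $\sigma\le\tau$,
\[ m^4\la A^2\delta^{2\tau}(\rho\rho_1)^{\sigma-\tau}\lesssim A^2\delta^{2\tau}\Pi^{\sigma-\tau}=A^2\delta^{4\lambda}. \]

For (d), take $\rho=\delta$, so that \eqref{alt2} holds. A weighted geometric mean of $\phi^{\sigma-\tau}$ and $K\phi^{1-\tau}$ shows that $\beta^*\le K^{(\tau-\sigma)/(1-\sigma)}$. Also $\rho_1^{-\tau}\la m^{-\tau/\sigma}$ by \eqref{twoends}. Thus
\[ m^{3+\tau/\sigma}\la A^2\delta^{2\tau}K^{(\tau-\sigma)/(1-\sigma)}=\delta^{\sigma+\tau}A^{(2-\sigma-\tau)/(1-\sigma)}, \]
which is (d).

\subsection{The incidence estimate in higher dimensions}

Let $n\ge3$. We slice the system by random planes. Choose a two-dimensional subspace $V$ according to Haar measure, and tile $V^\perp$ by $\delta$-cubes $q$. Let $S_q:=V+q$, and let $W_q$ be the translate of $V$ through the centre of $q$. For $x\in S_q$, write $S(x)=S_q$ and $W(x)=W_q$. Call $H$ \emph{transversal} if the projection of its unit normal $\nn_H$ to $V$ has length at least a small constant $c$. For $c$ small enough, each $H$ is transversal with probability at least $9/10$.

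Fix a pair $(x,H)$ with $b_{x,H}>0$, and a dyadic $\rho$ with $\delta\le\rho\lesssim1$. A point $x'$ lies in $S(x)$ with probability $\lesssim(\delta/|x-x'|)^{n-2}$. So (S1) gives
\begin{equation}\label{E1} \mathbb E\,w(S(x)\cap B(x,\rho))\la\delta^{n-2}\rho^\tau. \end{equation}

If $H$ is transversal, the line $H\cap W(x)$ passes within $O(\delta)$ of $x$. In this case, let $\mathcal N_\rho$ consist of the transversal $H'\in\calF$ for which the line $H'\cap W(x)$ is within distance $\rho$ of $H\cap W(x)$. Otherwise, let $\mathcal N_\rho=\emptyset$.

Suppose $H'\in\mathcal N_\rho$. Then $\dist(x,H')\lesssim\rho$ and $|\nn_{H'}\cdot e|\lesssim\rho$, where $e$ is a unit vector spanning $V\cap\nn_H^\perp$. If $\phi:=\dist(H,H')$ exceeds a large multiple of $\rho$, the first condition forces the angle between $H$ and $H'$ to be $\gtrsim\phi$. Up to sign, $e$ is uniformly distributed on the unit sphere of $\nn_H^\perp$. The second condition therefore has probability $\lesssim\rho/\phi$. Sum over dyadic $\phi$, using (S2), (S3) and the fact that $\beta(\phi)/\phi$ is non-increasing. We find
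\begin{equation}\label{E2} \mathbb E\,a(\mathcal N_\rho)\la\rho^\sigma,\qquad\mathbb E\,b_x(\mathcal N_\rho)\la\beta(\rho). \end{equation}

Call $(x,H)$ \emph{good} for $V$ if $H$ is transversal and, for every dyadic $\rho$, the three random quantities in \eqref{E1} and \eqref{E2} are at most $\log^2(1/\delta)$ times their expectations. By Markov's inequality, each pair is good with probability at least $1/2$. Hence, for some $V$, the good pairs carry mass at least $m/2$.

For this $V$ and each $q$, form a system in $W_q$ from the good pairs $(x,H)$ with $x\in S_q$:
\begin{itemize}
\item project the points $x$ orthogonally to $W_q$, with weights $\delta^{2-n}w_x$;
\item replace the hyperplanes $H$ by the lines $H\cap W_q$, with weights $a_H$;
\item keep $b_{x,H}$ on good pairs, and set it to zero on the others.
\end{itemize}
A ball containing a retained point or line lies in the ball of twice the radius centred at that point or line. Goodness therefore gives (S1)--(S3) with $k=2$, and transversality gives (S4). By the planar case, the good pairs with $x\in S_q$ have original mass $\la\delta^{n-2}\delta^\Lambda A^\alpha$. Only $O(\delta^{2-n})$ of the sets $S_q$ meet $X$. This proves Proposition \ref{inc}, and with it Theorem \ref{int}.

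\subsection{Sharpness of the bounds}\label{sharp}

\begin{prop}\label{ex}
Let $0<\sigma<1$, $0<\tau\le1+\sigma$ and $p>1+\lambda/(1-\sigma)$. Then some $s$-Frostman measure $\mu$ on $\R^n$ has $\dim E_p(\mu)\ge n-2+\tau$.
\end{prop}

If $p>1+\sigma$, the proposition applies with $\tau$ slightly larger than $1-\sigma$. This proves the second part of Theorem \ref{main}. It also shows that the minimum in Theorem \ref{full} cannot be decreased.

For the term $1-\sigma$ in Theorem \ref{full}, let $s<s'<n$. The example in \cite[Section 3.2]{O1} is a Borel set of dimension $s'$ whose radial projections are null for a set of base points of dimension $2(n-1)-s'$. It carries an $s$-Frostman measure, and we let $s'\searrow s$.

\begin{proof}[Proof of Proposition \ref{ex}]
We begin in the plane. For small $\delta$, define $\rho\in[\delta,1)$ by $\rho^\sigma=\delta^\lambda$, and put
\[ r:=\delta/\rho,\qquad N:=\lfloor\rho^{-\sigma}\rfloor,\qquad J:=\lfloor r^{-\sigma}\rfloor,\qquad k:=\lfloor1/r\rfloor. \]
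Then $\delta^\lambda=r^\tau$ if $\tau\le1$, and $\delta^\lambda=r\delta^{\tau-1}$ if $\tau\ge1$.

\emph{The base points.} For $0\le j<N$, let $R_j\subset[0,1]^2$ be the open rectangle of width $r$ and height $\delta$ with lower left corner $((j\bmod k)/k,\ j/N)$. Give each $R_j$ the uniform measure of mass $1/N$. We claim that every disc of radius $R\le1$ has mass $\lesssim R^\tau$.

If $\tau\le1$, the disc meets $O(1+RN)$ rectangles, each in mass $\lesssim N^{-1}\min\{1,R/r\}$. The total is $\lesssim R^\tau+R$. If $\tau\ge1$ and $R\ge\delta$, the disc meets $O((1+RN/k)(1+Rk))$ rectangles, each in mass $\lesssim N^{-1}\min\{1,Rk\}$. The total is $\lesssim R\delta^{\tau-1}+R^2$. If $\tau\ge1$ and $R<\delta$, the mass is $\lesssim R^2\delta^{\tau-2}$. This proves the claim.

For a dyadic square $Q\subset[0,1]^2$, let $X_{Q,\delta}$ be the image of $\bigcup_jR_j$ under the homothety taking $[0,1]^2$ to $Q$. By the claim, its Hausdorff content satisfies
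\begin{equation}\label{content} \calH^\tau_\infty(X_{Q,\delta})\ge c\,\mathrm{side}(Q)^\tau, \end{equation}
with $c>0$ independent of $Q$ and $\delta$.

\emph{The measure.} Let $(u_j,v_j)$ be the lower left corner of the image of $R_j$. For $0\le i<J$, put $\theta_i:=i\rho/J$ and
\begin{gather*}
T_{i,j}:=\{(y_1,y_2)\in[2,3]\times\R:|y_2-v_j-\theta_i(y_1-u_j)|\le\delta\},\\
\mu_{Q,\delta}:=\delta^{\sigma-1}\sum_{i,j}\mathbf 1_{T_{i,j}}\,dy.
\end{gather*}
On a vertical line, the centres of the tubes form $N$ clusters, at spacing $\mathrm{side}(Q)/N$. Each cluster has length at most $3\rho$, and consists of $J$ points at spacing at least $\rho/J$. With constants depending on $Q$, a vertical segment of length $R\in[\delta,1]$ therefore meets $O(1+RJ/\rho)$ tubes if $R\le\rho$, and $O((1+RN)J)$ tubes if $R\ge\rho$. Both numbers are $O((R/\delta)^\sigma)$. It follows that $\mu_{Q,\delta}$ is $(1+\sigma)$-Frostman, with a constant $C_Q$ independent of $\delta$.

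Let $x$ lie in the image of $R_j$. Since $\theta_ir\le\delta$, each $\pi_x(T_{i,j})$ lies in an arc of length $O(\delta)$. So $\pi_{x\sharp}\mu_{Q,\delta}$ gives mass $\gtrsim J\delta^\sigma\sim\delta^\lambda$ to a set of length $O(J\delta)$. By H\"older's inequality,
\begin{equation}\label{blow} \|\pi_{x\sharp}\mu_{Q,\delta}\|_p^p\gtrsim(J\delta^\sigma)^p(J\delta)^{1-p}\sim\delta^{\lambda-(1-\sigma)(p-1)},\qquad x\in X_{Q,\delta}. \end{equation}
The right side tends to infinity as $\delta\to0$.

Choose numbers $c_{Q,l}>0$, $l\in\mathbb N$, with $\sum_{Q,l}c_{Q,l}C_Q\le1$. Then choose $\delta(Q,l)$ so small that $c_{Q,l}\|\pi_{x\sharp}\mu_{Q,\delta(Q,l)}\|_p>l$ on $X_{Q,\delta(Q,l)}$. The measure
\[ \mu:=\sum_{Q,l}c_{Q,l}\,\mu_{Q,\delta(Q,l)} \]
is compactly supported and $(1+\sigma)$-Frostman. Moreover $E_p(\mu)\supset\bigcap_lO_l$, where $O_l:=\bigcup_QX_{Q,\delta(Q,l)}$.

Falconer's large intersection theorem \cite[Theorems A and B]{Fa}, applied to periodic extensions, gives the following. If $O_l\subset[0,1]^2$ are open, and $\calH^\tau_\infty(O_l\cap Q)\ge c\,\mathrm{side}(Q)^\tau$ for all $l$ and all dyadic $Q\subset[0,1]^2$, then $\dim\bigcap_lO_l\ge\tau$. By \eqref{content}, this finishes the planar case.

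For $n\ge3$, take the product of $\mu$ with Lebesgue measure on $[0,1]^{n-2}$, which is $s$-Frostman. From a base point in $X_{Q,\delta}\times[0,1]^{n-2}$, each of the $J$ relevant sets $T_{i,j}\times[0,1]^{n-2}$ projects into the $O(\delta)$-neighbourhood of a great sphere. So \eqref{blow} remains valid. The exceptional set then contains $(\bigcap_lO_l)\times[0,1]^{n-2}$, whose dimension is at least $n-2+\tau$.
\end{proof}

\end{document}
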